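\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the non-stationary CLT]{A short proof of the Central Limit Theorem for non-stationary products of $\SL(2,\R)$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

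\begin{abstract}
We give a short, self-contained proof of the Central Limit Theorem of Gorodetski, Kleptsyn and Monakov for products of independent, not identically distributed $\SL(2,\R)$ matrices. Crofton's formula turns the log-norm of a product into the squared length of a sum of vectors in a Hilbert space, and a spectral gap makes these vectors almost orthogonal. The proof needs only uniform square integrability of the log-norms of the factors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}

For sums of independent real random variables, the Central Limit Theorem (CLT) has little to do with stationarity. By Lindeberg's theorem, it holds whenever the squares of the summands are uniformly integrable and the variance of the sum grows linearly.

The theory of random matrix products, on the other hand, was first built for iid factors. In that case Furstenberg and Kesten~\cite{FK} proved the Law of Large Numbers for the log-norm, and Furstenberg~\cite{Fu} found conditions for the limit to be positive. The CLT is due to Tutubalin~\cite{T} for absolutely continuous distributions, to Le Page~\cite{L} under an exponential moment assumption, and to Benoist and Quint~\cite{BQ} under a second moment assumption. Other approaches to the iid case can be found in~\cite{DKW} and~\cite{P}.

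Without stationarity, exponential growth of the norms was obtained by Goldsheid~\cite{G}, and the Law of Large Numbers by Gorodetski and Kleptsyn~\cite{GK}. The CLT in $\SL(2,\R)$ was then proved by Gorodetski, Kleptsyn and Monakov~\cite{GKM}. More recently, Hafouta~\cite{Ha} obtained Berry--Esseen bounds in any dimension. He assumes uniformly bounded matrices and an average contraction property, so his results do not contain the theorem of~\cite{GKM}. The purpose of this paper is to give a simple proof of that theorem.

\subsection{Preliminaries and main results}

Write $G=\SL(2,\R)$, and let $f_g$ be the map of $\RP^1$ induced by $g\in G$. Let $\mK$ be a set of Borel probability measures on $G$ that is compact in the weak topology. As in~\cite{GKM}, the {\bf measures condition} for $\mK$ means that one cannot find $\mu\in\mK$ and probability measures $\nu,\nu'$ on $\RP^1$ with $(f_g)_*\nu=\nu'$ for $\mu$-almost all~$g$.

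Given $\mu_1,\mu_2,\ldots\in\mK$, take independent random matrices $A_i$ with laws~$\mu_i$, and put
\[
T_n=A_n\cdots A_1,\qquad T_0=\mathrm{Id},\qquad L_n=\E\log\|T_n\|,
\]
where $\|\cdot\|$ is the Euclidean operator norm.

\begin{theorem}[Gorodetski, Kleptsyn, Monakov {\cite[Theorem 1.4]{GKM}}]\label{t:GKM}
Suppose that $\mK$ is compact and satisfies the measures condition, and that for some $\gamma>2$
\begin{equation}\label{eq:gamma}
\sup_{\mu\in\mK}\int(\log\|g\|)^\gamma\dd\mu(g)<\infty.
\end{equation}
Then there are $C_1,C_2>0$ and $n_0$, depending only on $\mK$, such that
\begin{equation}\label{eq:var}
C_1^2\,n\le\var(\log\|T_n\|)\le C_2^2\,n\qquad\text{for all } n\ge n_0.
\end{equation}
Moreover, the distribution function of
\[
\frac{\log\|T_n\|-L_n}{\sqrt{\var(\log\|T_n\|)}}
\]
converges to that of $\mN(0,1)$, uniformly on $\R$ and uniformly in $\mu_1,\mu_2,\ldots\in\mK$.
\end{theorem}

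At no extra cost, our argument gives a slightly stronger statement.

\begin{theorem}\label{t:main}
Theorem~\ref{t:GKM} remains true if~\eqref{eq:gamma} is replaced by
\begin{equation}\label{eq:UI}
\omega(t):=\sup_{\mu\in\mK}\int_{\{\log\|g\|>t\}}(\log\|g\|)^2\dd\mu(g)\to0\qquad\text{as } t\to\infty.
\end{equation}
\end{theorem}

\begin{remark}
Condition~\eqref{eq:gamma} gives $\omega(t)=O(t^{2-\gamma})$, so Theorem~\ref{t:main} contains Theorem~\ref{t:GKM}. A uniform bound on the second moments alone would not be enough for the CLT, see~\cite[Section 8]{GKM}.
\end{remark}

We also recover the companion result~\cite[Theorem 1.6]{GKM}.

\begin{theorem}\label{t:vectors}
In the setting of Theorem~\ref{t:main}, the convergence to $\mN(0,1)$ persists if $\|T_n\|$ in the numerator is replaced by $|T_nv|$ for a fixed $v\ne0$, or by the absolute value of a fixed entry of~$T_n$.
\end{theorem}

\subsection{Notations and plan of the proof}

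From now on the assumptions of Theorem~\ref{t:main} are in force, and all constants depend only on~$\mK$. By~\eqref{eq:UI},
\[
M:=\sup_{\mu\in\mK}\int(\log\|g\|)^2\dd\mu(g)<\infty.
\]
Recall that $\|g^{-1}\|=\|g\|\ge1$ on $G$. Adding to $\mK$ the images of its elements under $g\mapsto g^{-1}$ preserves all the assumptions (in the measures condition, exchange $\nu$ and $\nu'$). We therefore assume that \emph{$\mK$ is closed under inversion}.

For an interval of integers $J=(a,b]$, set
\[
\xi_J=\log\|A_b\cdots A_{a+1}\|,\qquad \xi_n=\xi_{(0,n]}.
\]
For a real random variable $Y$, we write $\|Y\|_2=(\E Y^2)^{1/2}$ and $\sigma(Y)=\sqrt{\var Y}$. The scalar product in $\R^2$ is $u\cdot v$, and $[u]\in\RP^1$ is the direction of $u$.

The proof rests on an exact expansion, obtained in Section~\ref{s:X}:
\[
\xi_J=\sum_{i,j\in J}X_{ij}.
\]
Here $X_{ij}$ depends only on the matrices with indices from $i$ to $j$, and $\|X_{ij}\|_2$ is exponentially small in $|i-j|$. It follows that $\xi_n$ is well approximated, after centering, by a sum over independent blocks. This gives the upper bound in~\eqref{eq:var} (Section~\ref{s:upper}) and reduces the CLT to Lindeberg's theorem (Section~\ref{s:main}). The lower bound in~\eqref{eq:var} is Bessel's inequality, applied to the interactions between the two halves of each block (Section~\ref{s:lower}). These interactions cannot be small, because the cross-ratio of four independent non-atomic directions is almost never $\pm1$; we check this in Section~\ref{s:nondeg}. Theorem~\ref{t:vectors} is derived in Section~\ref{s:vectors}.

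For comparison, the proof in~\cite{GKM} relies on three external results: the log-H\"older regularity theorem of~\cite{M}, the atom dissolving theorem of~\cite{GK}, and the growth theorem of~\cite{G}. It then runs inductions over scales for the variance, for a moment of order greater than two, and for the characteristic function. Here the three external results are replaced by the short Lemmas~\ref{l:Crofton}, \ref{l:gap} and~\ref{l:limit}, and there is no induction over scales. No result on random matrices is quoted in the proof.

The individual tools are not new. Lemma~\ref{l:Crofton} is Crofton's formula for the hyperbolic plane; the resulting Hilbert space embedding is due to Faraut and Harzallah~\cite{FH} and, in this form, to Robertson~\cite{R}. Lemma~\ref{l:gap} is a version of the spectral gap argument of Furstenberg~\cite{Fu}, Virtser~\cite{V} and Goldsheid~\cite{G}; a related gap is the basis of~\cite{DKW}. Erschler and Ozawa~\cite{EO} used the tensor square of a representation to study the squared norm of a cocycle along a random walk. In the iid case, Mathieu and Sisto~\cite{MS} derived a CLT from approximate additivity, and P\'eneau~\cite{P} showed that first moments of the factors control second moments of the additivity defect, as they do in Proposition~\ref{p:X}. Our interaction is a term of Hoeffding's decomposition~\cite{Ho}. Finally, passing to rank-one limits in order to bound the variance from below is an idea present in~\cite[Section 7]{GKM}.

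\section{Expansion of the log-norm and moment estimates for $X_{ij}$}\label{s:X}

\subsection{Preliminaries: action on pairs of vectors}

Let $\Omega$ be the set of pairs $(u,v)$ of unit vectors in $\R^2$ with $u\ne\pm v$. Equip it with the action of $G$ and the measure given by
\[
g(u,v)=\Big(\frac{gu}{|gu|},\frac{gv}{|gv|}\Big),\qquad
\mathrm{d}m=\frac{\mathrm{d}u\dd v}{16\det(u,v)^2},
\]
where $\mathrm{d}u$ and $\mathrm{d}v$ denote arc length. The circle map $u\mapsto gu/|gu|$ has derivative $|gu|^{-2}$, and the action divides $\det(u,v)$ by $|gu|\,|gv|$. Hence $m$ is $G$-invariant.

Let $\chi$ be the indicator function of the set of acute pairs, $\{u\cdot v>0\}$. The log-norm of a matrix is the measure of the set of pairs that it turns from acute to obtuse or back:

\begin{lemma}\label{l:Crofton}
For all $g,h\in G$,
\[
\int_\Omega(\chi\circ g-\chi\circ h)^2\dd m=\log\|gh^{-1}\|.
\]
\end{lemma}

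\begin{proof}
By the invariance of $m$ we may take $h=\mathrm{Id}$. Since rotations preserve both $\chi$ and $m$, we may also take $g=\mathrm{diag}(\lambda,\lambda^{-1})$ with $\lambda=\|g\|$. Let $x,y$ be the slopes of $u,v$. The map $(u,v)\mapsto(x,y)$ is four-to-one and sends $m$ to $\frac14(x-y)^{-2}\dd x\dd y$. Up to a null set, $\chi\circ g\ne\chi$ exactly when $(1+xy)(\lambda^2+\lambda^{-2}xy)<0$, that is, when $1<-xy<\lambda^4$. Using the symmetry $(x,y)\mapsto(-x,-y)$ and substituting $y=-t/x$, we find that the measure of this set is
\[
\frac12\int_1^{\lambda^4}\!\!\int_0^\infty\frac{x}{(x^2+t)^2}\dd x\dd t
=\frac14\int_1^{\lambda^4}\frac{\mathrm{d}t}{t}=\log\lambda.\qedhere
\]
\end{proof}

Let $G$ act diagonally on $\Omega^2$, and let $\mH$ be the real Hilbert space $L^2(\Omega^2,m\times m)$. The operators $U_gF=F\circ g$ are isometries of $\mH$, and $U_{gh}=U_hU_g$. The map $g\mapsto U_gF$ is continuous, because compactly supported continuous functions are dense in~$\mH$. Set $U_\mu F=\int U_gF\dd\mu(g)$. The next lemma is the only place where compactness of $\mK$ and the measures condition are used.

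\begin{lemma}\label{l:gap}
There is $\rho\in(0,1)$ such that $\|U_\mu\|\le\rho$ for all $\mu\in\mK$.
\end{lemma}

\begin{proof}
Otherwise there are measures $\mu^{(s)}\in\mK$ and unit vectors $F_s,F'_s\in\mH$ with $\langle F_s,U_{\mu^{(s)}}F'_s\rangle\to1$ as $s\to\infty$. Equivalently,
\begin{equation}\label{eq:almost}
\int\|F_s-U_gF'_s\|_{\mH}^2\dd\mu^{(s)}(g)\to0.
\end{equation}
Let $\pi:\Omega^2\to\RP^1$ be the direction of the first vector, so that $\pi\circ g=f_g\circ\pi$. Let $\nu_s,\nu'_s$ be the $\pi$-images of the probability measures with densities $F_s^2$ and $(F'_s)^2$. Passing to a subsequence, we may assume that $\mu^{(s)}\to\mu\in\mK$, $\nu_s\to\nu$ and $\nu'_s\to\nu'$.

Fix a continuous $\varphi:\RP^1\to[-1,1]$. By the invariance of $m\times m$ and the Cauchy--Schwarz inequality,
\begin{align*}
\Phi_s(g)&:=\Big|\int\varphi\circ f_g\dd\nu_s-\int\varphi\dd\nu'_s\Big|\\
&\phantom{:}=\Big|\int(\varphi\circ\pi\circ g)\,\big(F_s^2-(U_gF'_s)^2\big)\dd(m\times m)\Big|
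\le2\|F_s-U_gF'_s\|_{\mH}.
\end{align*}
Thus $\int\Phi_s\dd\mu^{(s)}\to0$ by~\eqref{eq:almost}. The functions $\Phi_s$ converge to the continuous function $\Phi$ defined in the same way by $\nu,\nu'$. The convergence is uniform on compact sets, since $g\mapsto\varphi\circ f_g$ is continuous in the uniform norm. Hence $\int\psi\,\Phi\dd\mu=0$ for every compactly supported continuous $\psi$, and so $\Phi=0$ on $\supp\mu$. As $\varphi$ was arbitrary, $(f_g)_*\nu=\nu'$ for all $g\in\supp\mu$. This contradicts the measures condition.
\end{proof}

\subsection{Estimates}

Define
\[
w_i=\chi\circ T_i-\chi\circ T_{i-1}\in L^2(\Omega,m),\qquad X_{ij}=\int_\Omega w_iw_j\dd m.
\]
For $J=(a,b]$ the sum $\sum_{i\in J}w_i$ telescopes to $\chi\circ T_b-\chi\circ T_a$. Therefore Lemma~\ref{l:Crofton} gives
\begin{equation}\label{eq:expansion}
\xi_J=\sum_{i,j\in J}X_{ij},\qquad\text{and in particular}\quad X_{ii}=\log\|A_i\|.
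\end{equation}

\begin{prop}\label{p:X}
For $i<j$, the variable $X_{ij}=X_{ji}$ is a function of $A_i,\dots,A_j$, and
\[
\|X_{ij}\|_2\le a_{j-i},\qquad\text{where}\quad a_d:=\sqrt{M\rho^{\,d-1}}.
\]
\end{prop}

\begin{proof}
Put $\alpha=\chi-\chi\circ A_i^{-1}$, $\beta=\chi\circ A_j-\chi$ and $B=A_{j-1}\cdots A_{i+1}$ (the identity if $j=i+1$). Then $w_i=\alpha\circ T_i$ and $w_j=\beta\circ B\circ T_i$. By the invariance of~$m$,
\[
X_{ij}=\int_\Omega\alpha\,(\beta\circ B)\dd m,
\]
which proves the first claim. Writing the square of this integral as an integral over~$\Omega^2$, we get
\[
X_{ij}^2=\big\langle\alpha\otimes\alpha,\;U_{A_{i+1}}\cdots U_{A_{j-1}}(\beta\otimes\beta)\big\rangle,
\]
where $(\alpha\otimes\alpha)(z,z')=\alpha(z)\alpha(z')$. By Lemma~\ref{l:Crofton}, $\|\alpha\otimes\alpha\|_{\mH}=\log\|A_i\|$ and $\|\beta\otimes\beta\|_{\mH}=\log\|A_j\|$. Each of the independent matrices $A_i,\dots,A_j$ enters exactly one factor, so by Fubini's theorem and Lemma~\ref{l:gap},
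\begin{align*}
\E X_{ij}^2&=\big\langle\E(\alpha\otimes\alpha),\;U_{\mu_{i+1}}\cdots U_{\mu_{j-1}}\E(\beta\otimes\beta)\big\rangle\\
&\le\E\log\|A_i\|\cdot\rho^{\,j-i-1}\cdot\E\log\|A_j\|\le M\rho^{\,j-i-1}.\qedhere
\end{align*}
\end{proof}

For a given $k$, at most $d$ pairs $(i,j)$ satisfy $i\le k<j$ and $j-i=d$. Hence, for all $\ell\ge0$,
\begin{equation}\label{eq:cut}
2\sum_{\substack{i\le k<j\\ j-i>\ell}}\|X_{ij}\|_2\le\eps_\ell:=2\sum_{d>\ell}d\,a_d,
\end{equation}
where $\eps_0<\infty$ and $\eps_\ell\to0$ as $\ell\to\infty$. In particular, by~\eqref{eq:expansion},
\begin{equation}\label{eq:defect}
\big\|\xi_{(0,k]}+\xi_{(k,n]}-\xi_n\big\|_2\le\eps_0\qquad\text{for all } 0<k<n.
\end{equation}

\subsection{Limits of normalized products}

\begin{lemma}\label{l:limit}
For each $s$, let $P_s$ be a product of $n_s$ independent matrices with laws in $\mK$, which may depend on~$s$, and let $n_s\to\infty$. Then, along a subsequence, $p_s=P_s/\|P_s\|$ converges in distribution to a random matrix $p$ of norm one and rank one. The laws of $\ker p$ and of $\im p$ on $\RP^1$ have no atoms.
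\end{lemma}

\begin{proof}
The matrices of norm one form a compact set, so a subsequential limit $p$ exists and has norm one. Take an everywhere positive unit vector $F\in\mH$. The function $g\mapsto\langle U_gF,F\rangle$ is positive and continuous, hence bounded away from zero on each set $\{\|g\|\le r\}$. But $\E\langle U_{P_s}F,F\rangle\le\rho^{\,n_s}\to0$, so $\|P_s\|\to\infty$ in probability. Since $\det p_s=\|P_s\|^{-2}$, the limit $p$ has rank one.

The adjugate $\adj$ is a linear map on $2\times2$ matrices, and $\adj g=g^{-1}$ for $g\in G$. For $p$ of rank one, $\adj p$ has image $\ker p$ and kernel $\im p$. Let primes denote independent copies. As $\mK$ is closed under inversion, \eqref{eq:defect} applies to the product $P'_sP_s^{-1}$. Markov's inequality then gives, for every $t>0$,
\[
\Prob\big(\|p'_s\adj p_s\|<e^{-t}\big)
=\Prob\Big(\log\frac{\|P'_s\|\,\|P_s^{-1}\|}{\|P'_sP_s^{-1}\|}>t\Big)\le\frac{\eps_0}{t}.
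\]
The event is defined by an open condition, so the bound passes to the limit. Thus almost surely $p'\adj p\ne0$, that is, $\ker p'\ne\ker p$. This means that the law of $\ker p$ has no atoms. The same argument for $P_s^{-1}P'_s$ shows that almost surely $(\adj p)\,p'\ne0$, that is, $\im p'\ne\im p$.
\end{proof}

\section{Variance growth for $\xi_n$}

\subsection{Independent blocks and the upper bound}\label{s:upper}

Divide $(0,n]$ into consecutive blocks $J$ of length $\ell$, the last one possibly shorter. Let $S_{n,\ell}=\sum_J\xi_J$; this is a sum of independent variables.

\begin{lemma}\label{l:blocks}
For all $n,\ell\ge1$, one has $\sigma(\xi_n-S_{n,\ell})\le2\eps_0\sqrt{n/\ell}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:expansion}, $\xi_n-S_{n,\ell}=2\sum_{d\ge1}Y_d$, where $Y_d$ is the sum of those $X_{i,i+d}$ for which $i$ and $i+d$ lie in different blocks. There are at most $n/\ell$ boundaries between blocks, so $Y_d$ has at most $dn/\ell$ terms. The terms $X_{i,i+d}$ and $X_{i',i'+d}$ are independent if $|i-i'|>d$, and their covariance is at most $a_d^2$ in any case. Hence
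\[
\var Y_d\le\frac{dn}{\ell}\,(2d+1)\,a_d^2\le(2d\,a_d)^2\,\frac n\ell.
\]
It remains to apply the triangle inequality for $\sigma$.
\end{proof}

For $\ell=1$ we have $\var S_{n,1}\le Mn$. This proves the upper bound in~\eqref{eq:var}, with $C_2=\sqrt M+2\eps_0$.

\subsection{The lower bound}\label{s:lower}

Consider a block $J=(k-\ell,k+\ell]$. Let $\mF_-$ and $\mF_+$ be the $\sigma$-algebras generated by $(A_i)_{i\le k}$ and by $(A_i)_{i>k}$. Define the \emph{interaction} between the halves of $J$ by
\[
Z_J=\xi_J-\E(\xi_J\mid\mF_-)-\E(\xi_J\mid\mF_+)+\E\xi_J.
\]
By independence, $Z_J$ is a function of $(A_i)_{i\in J}$, and $\E(Z_J\mid\mF_\pm)=0$. The proof of the following statement uses only Lemma~\ref{l:limit} and is given in Section~\ref{s:nondeg}.

\begin{prop}\label{p:nondeg}
There are $c>0$ and $\ell_0$ such that $\|Z_J\|_2\ge2c$ for every block $J$ of length $2\ell\ge2\ell_0$ and every choice of the measures $\mu_i\in\mK$.
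\end{prop}

\begin{lemma}\label{l:lower}
Fix $\ell\ge\ell_0$ with $\eps_\ell\le c$. Then $\var\xi_n\ge c^2\lfloor n/(2\ell)\rfloor$ for all $n$.
\end{lemma}

\begin{proof}
Let $J=(k-\ell,k+\ell]\subset(0,n]$. The variable $Z_J$ is orthogonal to $L^2(\mF_-)$ and to $L^2(\mF_+)$; in particular, $\E(\xi_JZ_J)=\|Z_J\|_2^2$. By~\eqref{eq:expansion}, the difference $\xi_n-\xi_J$ is the sum of $X_{ij}$ over the pairs $(i,j)\in(0,n]^2\setminus J^2$. The terms with $i,j\le k$ or $i,j>k$ are orthogonal to $Z_J$. In each remaining term the indices lie on opposite sides of the midpoint of $J$, and at least one of them is outside $J$, so $|i-j|>\ell$. Thus, by~\eqref{eq:cut},
\[
\E(\xi_nZ_J)\ge\|Z_J\|_2^2-\eps_\ell\|Z_J\|_2\ge c\,\|Z_J\|_2.
\]
Now choose $\lfloor n/(2\ell)\rfloor$ disjoint blocks of this form in $(0,n]$. The corresponding variables $Z_J/\|Z_J\|_2$ are independent and centered, hence orthonormal. Bessel's inequality for $\xi_n-\E\xi_n$ gives the claim.
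\end{proof}

This proves the lower bound in~\eqref{eq:var}, with $n_0=2\ell$ and $C_1^2=c^2/(4\ell)$.

\section{Proof of the main result}\label{s:main}

We use Lindeberg's theorem~\cite[Theorem 27.2]{Bi}. Suppose that for each $n$ we have finitely many independent centered variables $\eta_{n,r}$, whose sum has variance $s_n^2>0$. If
\[
\sum_r\E\big[\eta_{n,r}^2;\ |\eta_{n,r}|>\delta s_n\big]=o(s_n^2)\qquad\text{for every }\delta>0,
\]
then $s_n^{-1}\sum_r\eta_{n,r}$ converges in distribution to $\mN(0,1)$.

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:GKM}]
The bounds~\eqref{eq:var} have been established above. We prove convergence in distribution while allowing the measures $\mu_1,\dots,\mu_n\in\mK$ to be chosen anew for each $n$. This gives the stated uniformity. Indeed, convergence to a continuous distribution function is uniform on $\R$, and for each $n$ we may choose measures for which the uniform distance to it is at least half of its supremum.

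Put $t=n^{1/4}$. By~\eqref{eq:UI}, we can let $\ell=\ell(n)$ tend to infinity so slowly that
\[
\ell^2\,\omega(t/\ell)\to0\qquad\text{and}\qquad\ell\sqrt M\le t\ \text{ for large } n.
\]
Lemma~\ref{l:blocks} and~\eqref{eq:var} give $\sigma(\xi_n-S_{n,\ell})=o(\sigma(\xi_n))$. Hence $s_n:=\sigma(S_{n,\ell})$ is asymptotic to $\sigma(\xi_n)\ge C_1\sqrt n$, and it suffices to prove the CLT for $S_{n,\ell}$.

Let $\eta_J=\xi_J-\E\xi_J$ for each block $J$. We have
\[
0\le\xi_J\le\ell\max_{i\in J}\log\|A_i\|\qquad\text{and}\qquad0\le\E\xi_J\le\ell\sqrt M\le t.
\]
So $|\eta_J|>t$ implies $t<\eta_J\le\ell\max_{i\in J}\log\|A_i\|$. Therefore
\[
\sum_J\E\big[\eta_J^2;\ |\eta_J|>t\big]
\le\ell^2\sum_{i=1}^n\E\big[(\log\|A_i\|)^2;\ \log\|A_i\|>t/\ell\big]
\le n\,\ell^2\omega(t/\ell).
\]
The right-hand side is $o(s_n^2)$, and $t=o(s_n)$. Thus Lindeberg's condition holds.
\end{proof}

\section{CLT for vectors and matrix entries}\label{s:vectors}

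\begin{proof}[Proof of Theorem~\ref{t:vectors}]
Rescaling $v$ changes $\log|T_nv|$ by a constant, so it is enough to consider unit vectors. For unit $e,v$ we have $|e\cdot T_nv|\le|T_nv|\le\|T_n\|$. In view of~\eqref{eq:var}, it suffices to show that for every $\delta>0$
\[
\Prob\big(|e\cdot T_nv|\le\exp(-\delta\sqrt n)\,\|T_n\|\big)\to0,
\]
where the measures may again depend on $n$. If this failed, Lemma~\ref{l:limit} would give a subsequential limit $p$ of $T_n/\|T_n\|$ with $\Prob(e\cdot pv=0)>0$. But $e\cdot pv=0$ means that $\ker p=[v]$ or $\im p=e^\perp$, and both events have probability zero.
\end{proof}

\section{Non-degeneracy of the interaction: proof of Proposition~\ref{p:nondeg}}\label{s:nondeg}

\begin{proof}[Proof of Proposition~\ref{p:nondeg}]
Suppose, on the contrary, that $\|Z_J\|_2\to0$ along some sequence of blocks and choices of measures with $\ell\to\infty$. Let
\[
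P=A_{k+\ell}\cdots A_{k+1},\qquad Q=A_k\cdots A_{k-\ell+1},
\]
and let $(P',Q')$ be an independent copy of $(P,Q)$. The variable $Z_J$ differs from $\log\|PQ\|$ by a function of $P$ plus a function of $Q$. Such functions cancel in the alternating sum
\[
\Delta=\log\|PQ\|+\log\|P'Q'\|-\log\|PQ'\|-\log\|P'Q\|.
\]
Thus $\Delta$ is a signed sum of four variables distributed as $Z_J$, and $\|\Delta\|_2\le4\|Z_J\|_2\to0$.

Dividing each of $P,P',Q,Q'$ by its norm does not change $\Delta$. After this normalization,
\[
\big|\,\|PQ\|\,\|P'Q'\|-\|PQ'\|\,\|P'Q\|\,\big|\le|\Delta|,
\]
because $|x-y|\le|\log x-\log y|$ on $(0,1]$. By Lemma~\ref{l:limit}, along a subsequence the four normalized matrices converge in distribution to independent matrices $p,p',q,q'$ of rank one and norm one. Consequently,
\begin{equation}\label{eq:cross}
\|pq\|\,\|p'q'\|=\|pq'\|\,\|p'q\|\qquad\text{almost surely.}
\end{equation}

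Let $u,u'$ be unit normals to the kernels of $p,p'$, and let $v,v'$ be unit vectors spanning the images of $q,q'$. The four directions $[u],[u'],[v],[v']$ are independent and have non-atomic laws. Since $\|pq\|=|u\cdot v|$, and likewise for the other three products, \eqref{eq:cross} says that $u$ is orthogonal to one of the two vectors
\[
(u'\cdot v')\,v\pm(u'\cdot v)\,v'.
\]
Almost surely $v$ and $v'$ are linearly independent. In that case the two coefficients do not both vanish, and both vectors are nonzero. Thus, given $[u'],[v],[v']$, equation~\eqref{eq:cross} confines $[u]$ to at most two points. This event has probability zero, a contradiction.
\end{proof}

\end{document}
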